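\documentclass[11pt,a4paper]{article}
\usepackage{amsfonts,amssymb}
\usepackage[leqno]{amsmath}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{example}[thm]{Example}
\newtheorem*{kk}{Kruskal--Katona Theorem}
\theoremstyle{definition}
\newtheorem*{claim}{Claim}
\numberwithin{equation}{section}

\def\ha{\mathcal{A}}
\def\hb{\mathcal{B}}
\def\hf{\mathcal{F}}
\def\hh{\mathcal{H}}

\begin{document}
\title{\bf\Large A short proof of the Frankl--Wang theorem on the maximum degree of intersecting hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A family $\hf$ of $k$-subsets of an $n$-set is intersecting if no two of its members are disjoint. Let $\varrho(\hf)$ be the largest proportion of members that share an element. Frankl and Wang proved that an intersecting family satisfies $\varrho(\hf)>1/d$ provided that $k>d\geq 2$, $n\geq 4(d-1)dk$ and $|\hf|\geq 2^dd^{2d+1}\binom{n-d-1}{k-d-1}$. We give a short proof, which needs only $n\geq 2k$ and $|\hf|>2^d(d+1)^{d+1}\binom{n-d-1}{k-d-1}$ (Theorem \ref{thm-main}). It goes through a statement about two families (Theorem \ref{thm-cross}) for which induction shows that every shift of a counterexample is again a counterexample. Besides ordinary shifting, the only tool is the Kruskal--Katona Theorem.
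\end{abstract}

\section{Introduction}

Write $[n]=\{1,\ldots,n\}$, and write $\binom{[n]}{k}$ for the set of $k$-element subsets of $[n]$. Two families $\ha$ and $\hb$ are {\it cross-intersecting} if every member of $\ha$ meets every member of $\hb$. A family $\hf$ is {\it intersecting} if this holds with $\ha=\hb=\hf$. The subject starts with the following theorem.

\begin{thm}[Erd\H{o}s--Ko--Rado \cite{EKR}]\label{thm-ekr}
If $n\geq 2k$ and $\hf\subset\binom{[n]}{k}$ is intersecting, then $|\hf|\leq\binom{n-1}{k-1}$.
\end{thm}

Equality is attained by the family of all $k$-sets through one element. It is natural to ask how much of this concentration remains in smaller families. For $T\subset[n]$ put
\[
\hf(T)=\{F\setminus T\colon T\subset F\in\hf\},\qquad \hf(\overline{T})=\{F\in\hf\colon F\cap T=\emptyset\}.
\]
We regard both as families on $[n]\setminus T$, and we write $\hf(x)$, $\hf(\bar{x})$ when $T=\{x\}$. If $\ha,\hb$ are cross-intersecting, then so are $\ha(T),\hb(\overline{T})$. The {\it degree} of $x$ is $|\hf(x)|$, and for non-empty $\hf$ we set
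\[
\varrho(\hf)=\max_{x}\frac{|\hf(x)|}{|\hf|}.
\]

Lower bounds on $\varrho(\hf)$ for large intersecting families follow from the work of Frankl \cite{F78} when $n$ is large in terms of $k$. They also follow from the junta theorem of Dinur and Friedgut \cite{DF} when $n/k$ exceeds a very large constant. Frankl and Wang obtained a linear range with a moderate, explicit constant.

\begin{thm}[Frankl--Wang \cite{FW}]\label{thm-fw}
Suppose that $k>d\geq 2$ and $n\geq 4(d-1)dk$ are integers. Every intersecting family $\hf\subset\binom{[n]}{k}$ with $|\hf|\geq 2^dd^{2d+1}\binom{n-d-1}{k-d-1}$ satisfies $\varrho(\hf)>\frac1d$.
\end{thm}

Shifted families are much easier to handle (cf.\ \cite{FK}), but shifting can increase $\varrho$. The method of \cite{FW}, {\it shifting ad extremis}, performs only those shifts that keep $\varrho(\hf)\leq\frac1d$, and so ends with a family that is only partly shifted. One must then bound the number of disjoint pairs that resist shifting and cover them by a set $X$. The rest of the proof estimates the members of $\hf$ according to their traces on $X$, using pseudo $t$-intersecting families and a lattice path bound. Zhang \cite[Lemma 3.1]{Z} recently used a compact form of this method for families of size at least $490\binom{n-4}{k-4}$ with $n\geq 500k$. There too the resistant pairs have to be counted. For the related problem of when $\varrho(\hf)\geq\frac37$, see \cite{HLLW}.

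The purpose of this note is to give a proof in which no pair resists shifting, so that all of this analysis disappears. The proof also gives somewhat more.

\begin{thm}\label{thm-main}
Suppose that $k>d\geq 2$ and $n\geq 2k$ are integers. If $\hf\subset\binom{[n]}{k}$ is intersecting and
\begin{align}\label{ineq-main}
|\hf|>2^d(d+1)^{d+1}\binom{n-d-1}{k-d-1},
\end{align}
then $\varrho(\hf)>\frac1d$.
\end{thm}

For $d\geq2$ we have $(1+\frac1d)^{d+1}\leq(\frac32)^{d+1}<2^d\leq d^d$, that is, $(d+1)^{d+1}<d^{2d+1}$. Hence Theorem \ref{thm-main} contains Theorem \ref{thm-fw} for every $d\geq 2$. By Theorem \ref{thm-ekr}, no family satisfies \eqref{ineq-main} when $n$ is close to $2k$; the gain is that no separate condition on $n/k$ is needed. We do not claim that the constant in \eqref{ineq-main} is close to optimal. The following classical construction shows that the binomial coefficient has the right order of magnitude when $d$ is a prime power.

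\begin{example}
Take a projective plane of order $d$ with point set $P\subset[n]$, and let $\hf$ consist of the $k$-sets $F$ such that $F\cap P$ is a line. Then $\hf$ is intersecting and $|\hf|=(d^2+d+1)\binom{n-|P|}{k-d-1}$. For fixed $k>d$ and large $n$ we have $\varrho(\hf)=\frac{d+1}{d^2+d+1}<\frac1d$.
\end{example}

We derive Theorem \ref{thm-main} from a result on two families.

\begin{thm}\label{thm-cross}
Suppose that $1\leq s\leq a$, $1\leq t\leq b$ and $n\geq a+b$ are integers. If $\ha\subset\binom{[n]}{a}$ and $\hb\subset\binom{[n]}{b}$ are cross-intersecting and
\begin{align}\label{ineq-cross}
|\ha|>2^{s-1}t^s\binom{n-s}{a-s},\qquad |\hb|>2^{t-1}s^t\binom{n-t}{b-t},
\end{align}
then $\varrho(\ha)>\frac1t$ and $\varrho(\hb)>\frac1s$.
\end{thm}

For $a=b$ and $s=t=2$, a sharper result in the range $n\geq 39a$ is \cite[Theorem 1.6]{FW}. Allowing arbitrary $s,t$ and unequal uniformities makes induction possible. The induction hypothesis forces both ratios in a counterexample to lie below {\it half} of the stated bounds, while a shift can at most double them. This is the new step. The deduction of Theorem \ref{thm-main} reuses two ideas from \cite{FW}, which we point out in Section 3.

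We close the introduction with the form of the Kruskal--Katona Theorem \cite{Kr,Ka} that we use.

\begin{kk}
Let $m\geq r\geq j\geq1$ be integers, and let $\hh$ be a family of at least $\binom{m}{r}$ sets of size $r$. Then the members of $\hh$ have at least $\binom{m}{j}$ distinct $j$-element subsets in total.
\end{kk}

The next consequence is well known. The argument is that of Daykin \cite{D}.

\begin{fact}\label{fact-kk}
Let $a\geq 1$, $1\leq t\leq b$ and $n\geq a+b$. If $\ha\subset\binom{[n]}{a}$ and $\hb\subset\binom{[n]}{b}$ are cross-intersecting and $|\hb|\geq\binom{n-t}{b-t}$, then $|\ha|\leq t\binom{n-1}{a-1}$.
\end{fact}

\begin{proof}
The complements of the members of $\hb$ are at least $\binom{n-t}{n-b}$ sets of size $n-b$. They contain at least $\binom{n-t}{a}$ sets of size $a$, none of which is in $\ha$. Thus $|\ha|\leq\binom{n}{a}-\binom{n-t}{a}$. This is the number of $a$-sets meeting $[t]$, which is at most $t\binom{n-1}{a-1}$.
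\end{proof}

\section{Shifting and the proof of Theorem \ref{thm-cross}}

Let $\hh\subset\binom{[n]}{k}$ and $1\leq i<j\leq n$. The {\it shift} $S_{ij}(\hh)$, introduced in \cite{EKR}, is obtained by replacing $j$ with $i$ in every $H\in\hh$ such that $j\in H$, $i\notin H$ and $(H\setminus\{j\})\cup\{i\}\notin\hh$. We write $(x_1,\ldots,x_k)$ for a set listed in increasing order. The family $\hh$ is {\it initial} if, together with $(y_1,\ldots,y_k)$, it contains every $(x_1,\ldots,x_k)$ with $x_\ell\leq y_\ell$ for all $\ell$.

We use the basic properties of shifting (see \cite{F87}). Applying $S_{ij}$ to both families of a cross-intersecting pair preserves their sizes and keeps them cross-intersecting. A suitable finite sequence of such simultaneous shifts makes both families initial. In an initial family the element $1$ has the largest degree.

Only the degree of $i$ can grow under $S_{ij}$, and it becomes at most $|\hh(i)|+|\hh(j)|$. Therefore
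\begin{align}\label{ineq-double}
\varrho(S_{ij}(\hh))\leq 2\varrho(\hh).
\end{align}

About initial families we need only Corollary \ref{cor-initial} below. It is not new: Frankl and Wang \cite[Section 3]{FW} show that even $\varrho(\ha)+\varrho(\hb)\geq1$ holds. We include a proof, which like theirs splits the family at the last element.

\begin{lem}\label{lem-even}
If $\hh\subset\binom{[n]}{k}$ is initial and $|\hh(1)|<\frac12|\hh|$, then $(2,4,\ldots,2k)\in\hh$.
\end{lem}

\begin{proof}
We use induction on $n$. If $k=0$, then $\hh=\{\emptyset\}$ and we are done. If $k\geq1$, then averaging gives $|\hh(1)|\geq\frac kn|\hh|$, so $n>2k$. The families $\hh(n)$ and $\hh(\bar n)$ on $[n-1]$ are initial, and in at least one of them fewer than half of the members contain $1$. By induction, $\hh$ contains $(2,4,\ldots,2k-2,n)$ or $(2,4,\ldots,2k)$. As $\hh$ is initial and $n>2k$, it contains the latter set in both cases.
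\end{proof}

\begin{cor}\label{cor-initial}
If $\ha\subset\binom{[n]}{a}$ and $\hb\subset\binom{[n]}{b}$ are non-empty, initial and cross-intersecting, then $\max\{\varrho(\ha),\varrho(\hb)\}\geq\frac12$.
\end{cor}

\begin{proof}
Otherwise $(2,4,\ldots,2a)\in\ha$ and $(2,4,\ldots,2b)\in\hb$. Then $\hb$ also contains $(1,3,\ldots,2b-1)$, which is disjoint from $(2,4,\ldots,2a)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-cross}]
We use induction on $s+t$, for all $n,a,b$ at once. The statement is symmetric in $(\ha,a,s)$ and $(\hb,b,t)$. If $s=1$ or $t=1$, then by Fact \ref{fact-kk} no cross-intersecting pair satisfies \eqref{ineq-cross}. So let $s,t\geq2$.

\begin{claim}
If a cross-intersecting pair $\ha,\hb$ satisfies \eqref{ineq-cross} and $\varrho(\ha)\leq\frac1t$, then $\varrho(\hb)<\frac1{2s}$.
\end{claim}

Suppose that $|\hb(x)|\geq\frac1{2s}|\hb|$ for some $x$. The families $\ha(\bar x)$ and $\hb(x)$ are cross-intersecting, have uniformities $a$ and $b-1$, and live on $n-1$ elements. Moreover,
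\[
|\ha(\bar x)|\geq\frac{t-1}{t}|\ha|>2^{s-1}(t-1)^s\binom{n-1-s}{a-s},\qquad
|\hb(x)|>2^{t-2}s^{t-1}\binom{n-t}{b-t}.
\]
These are the conditions \eqref{ineq-cross} with $n-1$, $b-1$, $t-1$ in place of $n$, $b$, $t$. By induction, $\varrho(\ha(\bar x))>\frac1{t-1}$. But every degree in $\ha(\bar x)$ is at most $\frac1t|\ha|\leq\frac1{t-1}|\ha(\bar x)|$. This contradiction proves the Claim.

\medskip
Now let $\ha,\hb$ be any counterexample with the given parameters, so that $\varrho(\ha)\leq\frac1t$ or $\varrho(\hb)\leq\frac1s$. Applying the Claim and its symmetric version one after the other, we obtain both
\begin{align}\label{ineq-half}
\varrho(\ha)<\frac1{2t}\quad\mbox{and}\quad\varrho(\hb)<\frac1{2s}.
\end{align}
By \eqref{ineq-double}, the pair $S_{ij}(\ha),S_{ij}(\hb)$ is again a counterexample, for every $i<j$. Hence there is a counterexample in which both families are initial. Like every counterexample it satisfies \eqref{ineq-half}, and this contradicts Corollary \ref{cor-initial}.
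\end{proof}

\section{The proof of Theorem \ref{thm-main}}

The choice of $T$ below and the treatment of the case $|T|=d$ follow \cite[Section 2]{FW}, with different constants. The same kind of choice underlies the spread approximations of Kupavskii and Zakharov \cite{KZ}.

\begin{proof}[Proof of Theorem \ref{thm-main}]
Put $t=d+1$ and $N=\binom{n-t}{k-t}$, so that $|\hf|>2^dt^tN$. Suppose that $\varrho(\hf)\leq\frac1d$. Choose a largest set $T\subset[n]$ such that
\[
|T|\leq d\quad\mbox{and}\quad |\hf(T)|\geq t^{-|T|}|\hf|.
\]
Such a set exists because the empty set qualifies. Let $\ha=\hf(T)$, $\hb=\hf(\overline T)$ and $s=t-|T|$. The families $\ha,\hb$ are cross-intersecting, have uniformities $a=k-|T|$ and $k$, and live on $m=n-|T|\geq a+k$ elements. We have $1\leq s\leq a$, $t\leq k$ and
\begin{align}\label{ineq-A}
\binom{m-s}{a-s}=N,\qquad\binom{m-t}{k-t}\leq N,\qquad |\ha|>2^dt^sN.
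\end{align}

Suppose first that $|T|=d$, that is, $s=1$. The sum of the degrees of the elements of $T$ counts every member of $\hf\setminus\hb$ at least once, and it counts those containing $T$ exactly $d$ times. Hence
\[
|\hf|\geq\sum_{x\in T}|\hf(x)|\geq|\hf|-|\hb|+(d-1)|\ha|.
\]
By \eqref{ineq-A} this gives $|\hb|\geq|\ha|>tN$, contradicting Fact \ref{fact-kk}.

Thus $|T|<d$ and $2\leq s\leq t$. The function $(z-1)/z^2$ is decreasing for $z\geq2$, so $\frac{s-1}{t-1}\geq(\frac st)^2\geq(\frac st)^t$. Consequently,
\begin{align}\label{ineq-B}
|\hb|\geq\left(1-\frac{|T|}{d}\right)|\hf|=\frac{s-1}{t-1}\,|\hf|>2^{t-1}s^tN.
\end{align}
Since $s-1\leq d$, \eqref{ineq-A} and \eqref{ineq-B} show that Theorem \ref{thm-cross} applies to $\ha,\hb$. It yields an element $x\notin T$ with $|\hf(T\cup\{x\})|>\frac1t|\hf(T)|$, contradicting the choice of $T$.
\end{proof}

\begin{thebibliography}{99}

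\bibitem{D} D.E. Daykin, Erd\H{o}s--Ko--Rado from Kruskal--Katona, J. Combin. Theory Ser. A 17 (1974), 254--255.

\bibitem{DF} I. Dinur, E. Friedgut, Intersecting families are essentially contained in juntas, Combin. Probab. Comput. 18 (2009), 107--122.

\bibitem{EKR} P. Erd\H{o}s, C. Ko, R. Rado, Intersection theorems for systems of finite sets, Quart. J. Math. Oxford Ser. (2) 12 (1961), 313--320.

\bibitem{F78} P. Frankl, On intersecting families of finite sets, J. Combin. Theory Ser. A 24 (1978), 146--161.

\bibitem{F87} P. Frankl, The shifting technique in extremal set theory, in: Surveys in Combinatorics 1987, London Math. Soc. Lecture Note Ser. 123, 81--110.

\bibitem{FK} P. Frankl, A. Kupavskii, Simple juntas for shifted families, arXiv:1901.03816.

\bibitem{FW} P. Frankl, J. Wang, Improved bounds concerning the maximum degree of intersecting hypergraphs, Electron. J. Combin. 31(2) (2024), \#P2.33. Section and theorem numbers refer to the October 2022 preprint, arXiv:2210.11172, in which Theorem \ref{thm-fw} above is Theorem 1.5.

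\bibitem{HLLW} Z. Huang, Z. Liu, L. Lu, T. Wu, Thresholds for the Frankl--Wang $3/7$ conjecture on maximum-degree ratios, arXiv:2607.02589.

\bibitem{Ka} G.O.H. Katona, A theorem of finite sets, in: Theory of Graphs (Proc. Colloq., Tihany, 1966), Akad\'emiai Kiad\'o, 1968, 187--207.

\bibitem{Kr} J.B. Kruskal, The number of simplices in a complex, in: Mathematical Optimization Techniques, Univ. of California Press, 1963, 251--278.

\bibitem{KZ} A. Kupavskii, D. Zakharov, Spread approximations for forbidden intersections problems, Adv. Math. 445 (2024), 109653.

\bibitem{Z} L. Zhang, Maximum diversity of intersecting families, arXiv:2612.08871.

\end{thebibliography}

\end{document}
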